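# An Integral Comparison of Takai and Treumann Dualities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every second countable locally compact abelian group $G$ we construct an equivalence $\mathrm{Mod}(KU_G)\simeq \mathrm{Mod}(KU_{\hat G})$ between modules over genuine equivariant $K$-theory. We show that $K$-theory carries the crossed product functor $KK^G\to KK^{\hat G}$ to this equivalence, with no completion and no finiteness condition. For finite abelian $p$-groups, completing at $p$ recovers Nadig's comparison of Takai and Treumann dualities. We also prove that $\mathrm{Fun}(BG,\mathrm{Perf}(KU_p))$ is generated by permutation modules for every finite group $G$. This identifies Treumann duality with a part of Takai duality, and settles a conjecture of Treumann.

**Contents**

1. Introduction
2. Equivariant $K$-Theory
3. Takai Duality
4. Treumann Duality
5. The Comparison of the Two Dualities

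## 1 Introduction

Fix a second countable locally compact abelian group $G$, and write $\hat G$ for its group of characters. This paper concerns two ways of turning $G$-actions into $\hat G$-actions, one analytic and one homotopical.

The analytic one sends a $G$-$C^*$-algebra $A$ to the crossed product $A\rtimes G$ with its dual action. Takai's isomorphism $A\rtimes G\rtimes\hat G\cong A\otimes\mathbb K(L^2G)$ has the following consequence. It is due to Baaj and Skandalis [BS] for Kasparov groups, and to Nadig [Nad, Cor. 3.3] for the stable $\infty$-categories $KK^G$.

**Theorem 1.1 (Takai duality).** *The functor $-\rtimes G\colon KK^G\to KK^{\hat G}$ is an equivalence.*

The homotopical one applies to finite $p$-groups. The evaluation pairing defines a $2$-cocycle on $G\times\hat G$, and with it an action of $G\times \hat G$ on the $p$-complete $K$-theory spectrum $KU_p$. Call the resulting module $\mathbf M$.

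**Theorem 1.2 (Treumann duality [Tre, §1.5]).** *For a finite abelian $p$-group $G$, the functor $(-\otimes_{KU_p[G]}\mathbf M)_p$ is an equivalence from $\mathrm{Fun}(BG,\mathrm{Perf}(KU_p))$ to $\mathrm{Fun}(B\hat G,\mathrm{Perf}(KU_p))$.*

Barthel, Carmeli, Schlank and Yanovski [BCSY] later obtained an equivalence of this kind for all $p$-complete modules, and at all chromatic heights.

Nadig [Nad, Thm. 1.3] relates the two theorems. Let $r_G(A)$ be the $p$-completed $K$-theory spectrum of $A$ with its $G$-action. If $G$ is a finite abelian $p$-group and $r_G(A)$ is perfect over $KU_p$, he constructs a natural equivalence
$$r_{\hat G}(A\rtimes G)\simeq (r_G(A)\otimes_{KU_p[G]}\mathbf M)_p. \tag{1.1}$$

Theorem 1.1 involves no condition on $G$, no completion and no finiteness. Our aim is a comparison in the same generality. The spectrum $K(A)$ with its $G$-action does not contain enough information for this (Proposition 5.4), so we use genuine equivariant $K$-theory. Treumann expected a genuine version of his duality for finite abelian groups, and asked whether $\mathbf M$ has a genuine refinement [Tre, §1.11.3].

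For finite $G$, Bunke and Dünzinger [BD] identify modules over the genuine $G$-spectrum $KU_G$ with the bootstrap class in equivariant $KK$-theory. In Section 2 we extend this to locally compact abelian groups. We obtain an $\infty$-category $\mathrm{Mod}(KU_G)$, assembled from the genuine spectra of compact groups, and a $K$-theory functor $K_G$ with values in it.

In Section 3 we express the crossed product through adjoints of restriction functors. This leads in Section 4 to a transform $\mathcal F_G$ on modules, whose kernel $\mathbf M_G$ is the $K$-theory of $G\times\hat G$ twisted by the Heisenberg cocycle. For finite or compact $G$ it is given by genuine fixed points, $\mathcal F_G(X)=(X\otimes\mathbf M_G)^G$. Our main result is the following (Theorem 5.1).

**Theorem 1.3.** *Let $G$ be any second countable locally compact abelian group. Then $\mathcal F_G$ is an equivalence with inverse $\mathcal F_{\hat G}$, and the following square commutes up to natural equivalence:*
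$$\begin{array}{ccc}
KK^G&\xrightarrow{\ -\rtimes G\ }&KK^{\hat G}\\
{\scriptstyle K_G}\big\downarrow\ \ &&\ \ \big\downarrow{\scriptstyle K_{\hat G}}\\
\mathrm{Mod}(KU_G)&\xrightarrow{\ \ \mathcal F_G\ \ }&\mathrm{Mod}(KU_{\hat G}).
\end{array}$$

This answers Treumann's question. Completing at $p$ gives (1.1) for all $A$ (Corollary 5.2). It also gives a version for infinite $p$-groups such as $\mathbb Z_p$ and $\mathbb Q_p$ (Corollary 5.3).

A commuting square leaves open how much of Treumann's category comes from finite-dimensional algebras. Our second result (Theorem 4.5) shows that they generate all of it.

**Theorem 1.4.** *For every finite group $G$, the permutation modules $KU_p[G/H]$ generate $\mathrm{Fun}(BG,\mathrm{Perf}(KU_p))$ as a thick subcategory.*

Mathew proved this for $G=C_p$ and raised the general question [Tre, Thm. A.11 and Question A.2]. It is recorded as open for Lubin–Tate theories in [BCHNP]. We settle height one and make no claim at greater heights.

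It follows that $r_G$ is an *equivalence* from the thick subcategory generated by the $p$-completions of the algebras $C(G/H)$ onto Treumann's category (Corollary 5.2). We also obtain the description of compact $KU_G$-modules at $p$ conjectured in [Tre, §1.6]. It holds as stated for $p$-groups, and for all finite groups after a necessary correction (Theorem 4.6).

## 2 Equivariant $K$-Theory

Groups are second countable and locally compact, and homomorphisms are continuous. We write $\mathbb K(E)$ for the compact operators on $E$, $R(H)$ for the representation ring, and $\beta$ for the Bott element. The $p$-completion is $(-)_p$, and $X/f$ is the cofibre of a self-map $f$ of $X$.

### 2.1 Kasparov categories

We take the foundations from [Nad, §2.1]; see [BEL] for discrete groups. The $\infty$-category $KK^G_{\rm sep}$ is the Dwyer–Kan localization of separable $G$-$C^*$-algebras at the $KK^G$-equivalences. It is stable, and symmetric monoidal for the maximal tensor product. Its homotopy category is the triangulated category of [MN], in which countable $c_0$-sums are coproducts. Exact functors out of it correspond to homotopy invariant, $G$-stable, semi-exact functors on separable algebras.

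Nadig puts $KK^G=\mathrm{Ind}(KK^G_{\rm sep})$. As in [BD], we work instead with
$$\mathcal K^G=\mathrm{Ind}_{\aleph_1}(KK^G_{\rm sep}),$$
where countable $c_0$-sums remain coproducts. The inclusion of $KK^G_{\rm sep}$ extends to a colimit-preserving functor $KK^G\to\mathcal K^G$, which commutes with crossed products. We use it to regard functors on $\mathcal K^G$ as functors on $KK^G$. A comparison theorem for $\mathcal K^G$ therefore implies one for $KK^G$.

We use the following known facts.

* **(K1)** Equivariant Morita equivalences are $KK^G$-equivalences. Suppose $G$ is compact. Then $C_0(V)$ is $\otimes$-invertible for every finite-dimensional real representation $V$ [Kas]. Moreover $KK^G_*(\mathbb C,A)\cong K_*(A\rtimes G)$ by the Green–Julg theorem, so $\mathbb C$ is compact in $\mathcal K^G$.
* **(K2)** Induction $\mathrm{Ind}_H^G$ is left adjoint to restriction if $H$ is open, and right adjoint to restriction if $H$ is closed and cocompact [MN, §3].
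* **(K3)** Suppose $G$ is abelian. Then the algebras induced from compact subgroups generate $KK^G_{\rm sep}$ as a localizing subcategory. A morphism is invertible if its restrictions to all compact subgroups are. This is the Higson–Kasparov theorem [HK] in the form of [MN, Thms. 4.7 and 8.5].

Let $\mathbf{Gp}$ be the $(2,1)$-category of groups, homomorphisms and conjugating elements. Restriction of actions is a strict $2$-functor and preserves $KK$-equivalences. Hence $G\mapsto\mathcal K^G$ is a functor $\mathbf{Gp}^{\rm op}\to\mathrm{CAlg}(\mathrm{Pr}^L)$. We write $f^*$ for restriction along $f$.

### 2.2 Compact groups

Let $H$ be a compact Lie group. Consider the compact metrizable pointed $H$-spaces that have the pointed equivariant homotopy type of a finite $H$-CW complex. Inverting their homotopy equivalences gives the $\infty$-category of finite pointed $H$-spaces.

The contravariant functor $X\mapsto C_0(X\setminus *)$ to $KK^H_{\rm sep}$ is symmetric monoidal and takes cofibre sequences to fibre sequences. By (K1) it inverts representation spheres. The $\infty$-category $\mathrm{Sp}^H$ of genuine spectra is obtained from pointed $H$-spaces by universally inverting these spheres [GM, Appendix C]. So the functor extends to compact $H$-spectra. Composing with Spanier–Whitehead duality $D$ and extending by colimits gives a symmetric monoidal functor
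$$\iota_H\colon \mathrm{Sp}^H\to\mathcal K^H,\qquad \iota_H(D(H/L_+))=C(H/L).$$
Each step is natural for the morphisms and $2$-morphisms of $\mathbf{Gp}$.

For an arbitrary compact group, put $\mathrm{Sp}^H=\operatorname{colim}\mathrm{Sp}^{H/N}$, the colimit in $\mathrm{CAlg}(\mathrm{Pr}^L)$ over the Lie quotients of $H$. This is the left Kan extension from compact Lie groups, so $\iota$ extends naturally to all compact groups.

Define $KU_H=\iota_H^R(\mathbb C)$, where $\iota_H^R$ is the right adjoint of $\iota_H$. This commutative ring spectrum represents equivariant $K$-theory. We write $\mathrm{Mod}(KU_H)$ for its modules in $\mathrm{Sp}^H$. Modules are restricted along $f\colon H'\to H$ by applying $f^*$ and extending scalars along $f^*KU_H\to KU_{H'}$. The functor $\iota_H$ factors through a symmetric monoidal left adjoint
$$b_H\colon\mathrm{Mod}(KU_H)\to\mathcal K^H,$$
natural in $H$. Let $K_H$ be its right adjoint. The next argument is standard; compare [MNN1, §5] and [BD].

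**Proposition 2.1.** *The functor $b_H$ is fully faithful, and $K_H$ preserves colimits. The image $\mathcal B^H$ of $b_H$ is the localizing subcategory generated by the algebras $C(H/L)$, where $H$ acts on $H/L$ through a Lie quotient. For these $L$ we have $\pi_*^LK_H(A)\cong K_*(A\rtimes L)$.*

*Proof.* The objects $D(H/L_+)$ are compact dualizable generators of $\mathrm{Sp}^H$. Their images are dualizable, hence compact by (K1). Therefore $\iota_H^R$ preserves colimits and satisfies $\iota^R_H(\iota_HX\otimes A)\simeq X\otimes\iota_H^RA$. Thus the unit $\mathrm{id}\to K_Hb_H$ is invertible on the modules $KU_H\otimes X$, and so on all modules. Finally,
$$\pi^L_*K_H(A)=KK_*^H(\mathbb C,C(H/L)\otimes A)=K_*(A\rtimes L)$$
by (K2) and (K1). ∎

### 2.3 Abelian groups

Groups are abelian from now on, except in Section 4.2. Call a group *vector-free* if it has a compact open subgroup. This class is closed under duals and finite products. By the structure theorem, every group has the form $\mathbb R^n\times G_0$ with $G_0$ vector-free.

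**Definition 2.2.** For vector-free $G$, put
$$\mathrm{Mod}(KU_G)=\lim_{H\to G}\mathrm{Mod}(KU_H).$$
The limit runs over the full subcategory of $\mathbf{Gp}_{/G}$ on the compact abelian groups $H$.

This is functorial in $G$, and agrees with the previous definition if $G$ is compact. For Lie groups, the analogous limit of the categories $\mathrm{Sp}^H$ gives the proper equivariant spectra of [DHLPS], by [LNP]. We will not use that description.

The inclusions of compact open subgroups $U$ span a copy of the category $\mathcal O_G$ of orbits $G/U$. This subcategory is cofinal. Indeed, its slice under $f\colon H\to G$ is equivalent to the poset of compact open subgroups containing $f(H)$, which is nonempty and directed. So the limit may be taken over $\mathcal O_G^{\rm op}$.

**Proposition 2.3.** *For vector-free $G$, restriction is an equivalence $\mathcal K^G\simeq\lim_{G/U\in\mathcal O_G^{\rm op}}\mathcal K^U$.*

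*Proof.* Extend $G/U\mapsto\mathcal K^U$ to a functor $S\mapsto\mathcal K(S)$ on $G$-sets with open stabilizers, sending disjoint unions to products. Let $S$ be the union of the orbits in $\mathcal O_G$. The presheaf on $\mathcal O_G$ that it represents covers the terminal presheaf. Hence the limit in question is the totalization of $\mathcal K(S^{\bullet+1})$.

By (K2), all functors in the augmented cosimplicial object $\mathcal K(S^{\bullet+1})$ have left adjoints, given by sums of inductions. These satisfy base change. In fact, on algebras they take the $c_0$-sum of an equivariant family over the fibres of a map of $G$-sets, and there the base change map is an isomorphism.

Every compact subgroup lies in a compact open one. By (K3), the image of the left adjoint $\mathcal K(S)\to\mathcal K^G$ therefore generates $\mathcal K^G$. So $\mathcal K^G\to\mathcal K(S)$ is conservative, and it preserves colimits. These are the hypotheses of the Beck–Chevalley descent criterion [HA, Cor. 4.7.5.3], which gives the claim. ∎

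**Corollary 2.4.** *For vector-free $G$ there is a fully faithful symmetric monoidal left adjoint $b_G\colon\mathrm{Mod}(KU_G)\to\mathcal K^G$, natural in $G$. Its image $\mathcal B^G$ has the following properties.*

1. *An object lies in $\mathcal B^G$ if and only if its restriction to each compact open subgroup $U$ lies in $\mathcal B^U$.*
2. *As a localizing subcategory, $\mathcal B^G$ is generated by the algebras $C_0(G/L)$ with $L$ compact and $G/L$ a Lie group.*
3. *The right adjoint $K_G$ of $b_G$ commutes with restriction to compact open subgroups and preserves colimits.*

*Proof.* Take the limit of the functors $b_H$ and use Proposition 2.3. This gives $b_G$ and (1).

Induction between compact open subgroups preserves the generators in Proposition 2.1. By base change and (1), it follows that $\mathrm{Ind}_U^G\mathcal B^U\subset\mathcal B^G$. These inductions are left adjoint to a jointly conservative family of functors on $\mathcal B^G$, which gives (2). They commute with $b$, and passing to right adjoints gives (3). ∎

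A vector group has no nontrivial compact subgroups, and it contributes nothing further.

**Lemma 2.5.** *If $G=\mathbb R^n\times G_0$, then restriction $\mathcal K^G\to\mathcal K^{G_0}$ and inflation $\mathcal K^{G_0}\to\mathcal K^G$ are mutually inverse.*

*Proof.* Clearly $\mathrm{Res}\circ\mathrm{Inf}=\mathrm{id}$. Given $(A,\alpha)$, let $(v,g)\in G$ act on $C([0,1],A)$ by $\alpha_{(tv,g)}$ at the point $t$. The two evaluations form a natural zigzag
$$A\leftarrow C([0,1],A)\to\mathrm{Inf}\,\mathrm{Res}\,A.$$
Both maps are $G_0$-equivariant homotopy equivalences. Every compact subgroup lies in $G_0$, so (K3) applies. ∎

For general $G$ we fix a splitting $G=\mathbb R^n\times G_0$ with $G_0$ vector-free, and give $\hat G$ the dual splitting. We put $\mathrm{Mod}(KU_G)=\mathrm{Mod}(KU_{G_0})$ and $K_G=K_{G_0}\circ\mathrm{Res}$.

## 3 Takai Duality

We need Takai duality in the presence of a second group $Q$. For a $G\times Q$-algebra $A$, let $T_GA$ be $A\rtimes G$ with the following action of $\hat G\times Q$. The group $Q$ acts by functoriality, and $\chi\in\hat G$ acts by $au_g\mapsto\chi(g)au_g$. As usual, formulas involving the canonical multipliers $u_g$ stand for their integrated forms.

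**Proposition 3.1.** *This construction induces an equivalence $T_G\colon\mathcal K^{G\times Q}\to\mathcal K^{\hat G\times Q}$ with inverse $T_{\hat G}$.*

*Proof.* For trivial $Q$ this is [Nad, §2.2 and Cor. 3.3], and the argument is the same in general. The crossed product preserves homotopies, semi-split extensions and $c_0$-sums. For a unitary representation $v$ of $G\times Q$ on $E$, there is an isomorphism
$$(A\otimes\mathbb K(E))\rtimes G\cong(A\rtimes G)\otimes\mathbb K(E),\qquad (a\otimes k)u_g\mapsto au_g\otimes kv_g. \tag{3.1}$$
It is $\hat G\times Q$-equivariant, with $\hat G$ acting trivially on $E$. This gives stability, so $T_G$ descends. Takai's isomorphism is natural in $A$ [Nad, Thm. 3.1], hence $Q$-equivariant. Therefore $T_{\hat G}T_G\simeq\mathrm{id}$, and likewise with $G$ and $\hat G$ exchanged. ∎

For the rest of this section $G$ and $Q$ are vector-free. Let $U\subset G$ be compact open, with annihilator $U^\perp\subset\hat G$. The characteristic function of the identity coset defines a full $\hat G$-invariant corner $C^*(U)$ of $C_0(G/U)\rtimes G$. Hence
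$$T_G\,C_0(G/U)\simeq C_0(\hat G/U^\perp). \tag{3.2}$$

**Lemma 3.2.** *A separable $G$-algebra lies in $\mathcal B^G$ if its underlying $C^*$-algebra is a $c_0$-sum of algebras of compact operators.*

*Proof.* By Corollary 2.4(1) we may assume that $G$ is compact. The spectrum of the algebra is discrete, so the algebra is a sum of algebras $\mathrm{Ind}_V^G\mathbb K(E)$ with $V$ open. It suffices to show that $\mathbb K(E)\in\mathcal B^V$.

Average a rank one projection over $V$ and take a spectral projection. This gives a nonzero invariant projection of finite rank. By Morita invariance we may therefore assume that $E$ is finite-dimensional.

Now $V$ acts on the projective space $P$ of $E$ through a Lie quotient, so $C(P)\in\mathcal B^V$. The Dolbeault operator of $P$ has equivariant index $1$, so $\mathbb C$ is a retract of $C(P)$. Thus $\mathbb K(E)$ is a retract of $\mathbb K(E)\otimes C(P)$. The latter is the endomorphism algebra of the $V$-equivariant vector bundle $\mathrm{Hom}(\mathcal O(-1),E)$, and so is Morita equivalent to $C(P)$. ∎

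For finite groups this lemma is known; see the account in [MNa].

**Proposition 3.3.** *The algebras $C_0(G/U)$, with $U$ compact open, generate $\mathcal B^G$. The functor $T_G$ restricts to an equivalence $\mathcal B^{G\times Q}\simeq\mathcal B^{\hat G\times Q}$.*

*Proof.* Let $H$ be compact. Since $\hat H$ is discrete, Corollary 2.4(2) shows that $\mathbb C\in\mathcal B^{\hat H}$ lies in the localizing subcategory generated by the $C_0(\hat H/F)$ with $F$ finite. Apply $T_{\hat H}$ and (3.2). We find that $C(H)$ lies in the localizing subcategory generated by the $C(H/V)$ with $V$ open.

Given a compact subgroup $L\subset G$, choose a compact open $U\supset L$ and take $H=U/L$. Inflating to $U$ and inducing to $G$ puts $C_0(G/L)$ in the localizing subcategory of the first assertion. By Corollary 2.4(2), that assertion follows.

So $\mathcal B^{G\times Q}$ is generated by algebras $C_0(S)$, where $S$ is discrete with compact open stabilizers. The algebra $C_0(S)\rtimes G$ is a sum, over the $G$-orbits $G/U\subset S$, of the algebras $C^*(U)\otimes\mathbb K(\ell^2(G/U))$. Since $C^*(U)=c_0(\hat U)$, Lemma 3.2 applies. Thus $T_G$ preserves $\mathcal B$, and so does its inverse $T_{\hat G}$. ∎

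Fix a compact open subgroup $U\subset G$, put $\Gamma=G/U$, and consider the projections
$$G\times Q\xrightarrow{\ s\ }\Gamma\times Q\xrightarrow{\ t\ }Q .$$

**Proposition 3.4.** *On the categories $\mathcal K$, the functor $s^*$ has a right adjoint $s_*$ and $t^*$ has a left adjoint $t_!$. Both adjoints preserve the subcategories $\mathcal B$, and*
$$t_!s_*\simeq\mathrm{Res}^{\hat G\times Q}_Q\circ T_G .$$

*Proof.* Suppose $U$ acts trivially on $A$. Then $C^*(U)=c_0(\hat G/U^\perp)$ maps nondegenerately and equivariantly to the centre of the multiplier algebra of $A\rtimes G$. The fibre at the trivial character is $A\rtimes\Gamma$. This gives the first of two natural isomorphisms (compare [OP]):
$$T_G\,s^*\cong\mathrm{Ind}_{U^\perp\times Q}^{\hat G\times Q}\,T_\Gamma,\qquad T_\Gamma\,t^*\cong\mathrm{Ind}_Q^{U^\perp\times Q}.$$
The second says that $A\rtimes\Gamma=C(\hat\Gamma)\otimes A$ for a trivial action, where $\hat\Gamma=U^\perp$.

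The first induction is from an open subgroup, and the second from a cocompact one. By (K2) and Proposition 3.1, the adjoints exist and are
$$s_*\simeq T_\Gamma^{-1}\,\mathrm{Res}^{\hat G\times Q}_{U^\perp\times Q}\,T_G,\qquad t_!\simeq\mathrm{Res}^{U^\perp\times Q}_Q\,T_\Gamma .$$
They preserve $\mathcal B$ by Proposition 3.3 and the naturality of $b$. Composing them gives the formula. ∎

Define unitaries on $L^2(G)$ by $(\tau_g\xi)(h)=\xi(g^{-1}h)$ and $(\sigma_\chi\xi)(h)=\overline{\chi(h)}\xi(h)$. Then $\tau_g\sigma_\chi=\chi(g)\sigma_\chi\tau_g$. So $(g,\chi)\mapsto\sigma_\chi\tau_g$ is a projective representation with cocycle $((g,\chi),(g',\chi'))\mapsto\chi'(g)$.

Let $\mathbf B_G$ be $\mathbb K(L^2G)$ with the resulting action of $G\times\hat G$. Take $Q=\hat G$, and let $\pi\colon G\times\hat G\to G$ be the projection. The following is a form of [Nad, Thm. 3.7].

**Corollary 3.5.** *There is a natural equivalence $t_!s_*(\pi^*A\otimes\mathbf B_G)\simeq T_GA$ for $A\in\mathcal K^G$.*

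*Proof.* By Proposition 3.4, the left side is $(A\otimes\mathbf B_G)\rtimes G$, with $\hat G$ acting through $\mathbf B_G$. Apply the isomorphism (3.1) with $v=\tau$. Since $\sigma_\chi^*\tau_g=\chi(g)\tau_g\sigma_\chi^*$, it carries this action to the tensor product of the dual action and $\mathrm{Ad}\,\sigma$. As $\sigma$ is a unitary representation, $(\mathbb K(L^2G),\mathrm{Ad}\,\sigma)$ is equivalent to $\mathbb C$. ∎

## 4 Treumann Duality

### 4.1 The integral transform

Let $G$ be vector-free, and keep the homomorphisms
$$G\xleftarrow{\ \pi\ }G\times\hat G\xrightarrow{\ s\ }G/U\times\hat G\xrightarrow{\ t\ }\hat G .$$
By Corollary 2.4 and Proposition 3.4, the restriction functors $s^*$ and $t^*$ on $KU$-modules have a right adjoint $s_*$ and a left adjoint $t_!$, respectively. Both adjoints commute with $b$.

Let $\mathbf M_G=K_{G\times\hat G}(\mathbf B_G)$. This is equivariant $K$-theory twisted by the Heisenberg cocycle. By Lemma 3.2, we have $b(\mathbf M_G)\simeq\mathbf B_G$.

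**Definition 4.1.** The *integral Treumann transform* is
$$\mathcal F_G\colon\mathrm{Mod}(KU_G)\to\mathrm{Mod}(KU_{\hat G}),\qquad\mathcal F_G(X)=t_!s_*(\pi^*X\otimes\mathbf M_G).$$
For $\mathbb R^n\times G$, we put $\mathcal F_{\mathbb R^n\times G}=\Sigma^{-n}\mathcal F_G$.

Theorem 5.1 will show that the choice of $U$ is immaterial. For compact $G$ one may take $U=G$, and then $\mathcal F_G(X)$ is the genuine fixed point spectrum $(\pi^*X\otimes\mathbf M_G)^G$.

### 4.2 Modules of finite type

In this subsection $G$ is a finite group, not necessarily abelian. Let $q$ be a power of $p$, and let $KU_q$ be the unramified extension of $KU_p$ with $\pi_0=\mathbb Z_q$. Put
$$\mathcal D(G)=\mathrm{Fun}(BG,\mathrm{Perf}(KU_q)),$$
and let $\mathcal P(G)\subset\mathcal D(G)$ be the thick subcategory generated by the modules $KU_q[G/H]$.

A $KU_q$-module is perfect exactly when its homotopy groups are finitely generated over $\mathbb Z_q$. For a $p$-complete module it suffices that these groups are finite modulo $p$, by Nakayama's lemma for derived complete modules.

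For a complex representation $V$ and a $KU_G$-module $X$, the Thom isomorphism gives a fibre sequence
$$X\otimes S(V)_+\to X\xrightarrow{\ e(V)\ }X . \tag{4.1}$$
Here $e(V)\in R(G)$ has character $g\mapsto\det(1-g|V)$. The same holds for $KU$-modules with $G$-action. If $\chi$ is a character of order $p$, then
$$e(\chi)=1-\chi,\qquad(1-\chi)^p\in pR(G). \tag{4.2}$$

The next two lemmas are known in substance; see [Bun], [Nad, Thm. 5.2] and [MNN2]. Let
$$\rho_G\colon\mathrm{Mod}(KU_G)\to\mathrm{Fun}(BG,\mathrm{Mod}(KU)_p)$$
send a module to the $p$-completion of its underlying module with $G$-action.

**Lemma 4.2.** *Let $G$ be a $p$-group. For every $KU_G$-module $X$, the maps $X_{hG}\to X^G\to X^{hG}$ are $p$-adic equivalences. The functor $\rho_G$ restricts to an equivalence on $p$-complete modules.*

*Proof.* Every subgroup $H\ne1$ has a character $\chi$ of order $p$. The class $e(\chi)$ acts invertibly on the geometric fixed points $\Phi^HX$, and by (4.2) so does $p$. Hence $X/p=0$ whenever the underlying spectrum of $X/p$ vanishes.

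Apply this to the cofibres of $EG_+\otimes X\to X\to F(EG_+,X)$ to get the first claim. It also shows that $\rho_G$ is conservative on $p$-complete modules. Borel completion is a fully faithful right adjoint, so the second claim follows. ∎

**Lemma 4.3.** *The module $KU_G$ lies in the thick subcategory generated by the $KU_G\otimes G/C_+$ with $C$ cyclic.*

*Proof.* Suppose $G$ is not cyclic, and let $V$ be the reduced regular representation. Every element of $G$ fixes a nonzero vector in $V$, so $e(V)=0$. By (4.1), $KU_G$ is a retract of $KU_G\otimes S(V)_+$. The cells of $S(V)$ have proper isotropy groups, so we can induct on $|G|$. ∎

The following lemma is used only to reprove Mathew's case $G=C_p$ of Theorem 4.5.

**Lemma 4.4.** *Let $G=C_p$ and $M,M'\in\mathcal D(G)$. If $M^{tG}=0$, then $(M'\otimes M)^{tG}=0$.*

*Proof.* Put $k=\tau_{\ge0}KU_q$, $N=\tau_{\ge0}M$ and $N'=\tau_{\ge0}M'$. The underlying $k$-modules of $N$ and $N'$ are perfect. The functor $(-)^{tG}$ is lax symmetric monoidal, and it sends bounded below spectra to $p$-complete ones [NS, Thm. I.3.1 and Lemma I.2.9].

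The standard calculation for a complex oriented theory gives
$$\pi_*k^{tG}=\mathbb Z_q[\beta]((x))/[p](x)=\mathbb Z_q[\zeta_p][x^{\pm1}],\qquad\beta x=\zeta_p-1 .$$
This is a graded principal ideal domain, in which $\beta$ is nilpotent modulo $p$. So a $p$-complete $k^{tG}$-module vanishes if its reduction modulo $(p,\beta)$ does. It is perfect if that reduction has finite homotopy groups.

The reductions $N/(p,\beta)$ and $N'/(p,\beta)$ have finitely many nonzero homotopy groups, all finite. As $G$ is a $p$-group, they are finite extensions of shifts of the trivial module $\mathbb F_q=k/(p,\beta)$. In particular, $N^{tG}$ is perfect over $k^{tG}$.

Consider the natural map
$$L^{tG}\otimes_{k^{tG}}N^{tG}\to(L\otimes_kN)^{tG}.$$
It is an equivalence for $L=k$, hence for $L=\mathbb F_q$, hence for $L=N'/(p,\beta)$. For $L=N'$ both sides are $p$-complete, so it is an equivalence in that case too.

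Finally, suppose $L$ has perfect underlying $k$-module. Then the cofibre of $L\to L[\beta^{-1}]$ is bounded above. Homotopy fixed points therefore commute with the colimit $L[\beta^{-1}]=\operatorname{colim}\Sigma^{-2i}L$, and $L^{tG}[\beta^{-1}]\simeq L[\beta^{-1}]^{tG}$. Inverting $\beta$ now gives
$$M'^{\,tG}\otimes_{KU_q^{tG}}M^{tG}\simeq(M'\otimes M)^{tG}.\qquad ∎$$

**Theorem 4.5.** *For every finite group $G$, we have $\mathcal P(G)=\mathcal D(G)$.*

*Proof.* Induction and inflation preserve $\mathcal P$. By Lemma 4.3, any $M\in\mathcal D(G)$ lies in the thick subcategory generated by the modules $\mathrm{Ind}_C^G\mathrm{Res}\,M$ with $C$ cyclic. By the transfer, $M$ is also a retract of $\mathrm{Ind}_P^G\mathrm{Res}\,M$ for a Sylow $p$-subgroup $P$. So we may assume that $G$ is cyclic of order $p^n$.

We induct on $n$, the case $n=0$ being clear. Let $g$ be a generator, and put $z=g^{p^{n-1}}$ and $Z=\langle z\rangle$. As $G$ is abelian, $g$ acts as a monoidal natural automorphism of the identity of $\mathcal D(G)$.

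*Step 1: $M/(z-1)\in\mathcal P(G)$ for every $M\in\mathcal D(G)$.*

Let $m\colon G\times Z\to G$ be multiplication, and let $\lambda$ be the character of $Z$ with $\lambda(z)=e^{2\pi i/p}$. We compute the $G$-object $(m^*M\otimes S(\lambda)_+)_{hZ}$ in two ways.

First, $\Sigma^\infty_+S(\lambda)$ is the cofibre of $z-1$ on $\Sigma^\infty_+Z$. So the object in question is $M/(z^{-1}-1)\simeq M/(z-1)$.

Second, by (4.1) it is the fibre of $1-\lambda$ on $(m^*M)_{hZ}$. The maps $m$ and $\mathrm{pr}_1$ identify $B(G\times Z)$ with $BG\times_{B(G/Z)}BG$. By base change, $(m^*M)_{hZ}$ is therefore inflated from the $G/Z$-object $M_{hZ}$.

With $Y=(M_{hZ})_p$, we obtain a fibre sequence of $G$-objects
$$M/(z-1)\to\mathrm{Inf}\,Y\xrightarrow{\ 1-\lambda\ }\mathrm{Inf}\,Y .$$
In particular $1-\lambda$, and hence $(1-\lambda)^p$, has finitely generated cokernel on each $\pi_iY$. By (4.2), the group $\pi_i(Y)/p$ is finite. So $Y\in\mathcal D(G/Z)$, which equals $\mathcal P(G/Z)$ by induction. Step 1 follows.

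*Step 2: eigenspaces in a quotient category.*

Let $H\subset G$ be the subgroup of index $p$. Let $\mathcal I$ be the thick subcategory generated by $\mathrm{Ind}_H^G\mathcal D(H)$. It is a tensor ideal by the projection formula, and $\mathcal I\subset\mathcal P(G)$ by induction.

Let $\mathcal S$ be the idempotent completion of $\mathcal D(G)/\mathcal I$. All its objects are dualizable. Let $\mathcal U\subset\mathcal S$ be the thick subcategory generated by the unit. The image of $\mathcal P(G)$ lies in $\mathcal U$, because $KU_q[G/L]\in\mathcal I$ for $L\neq G$.

It suffices to prove that $\mathcal S=\mathcal U$. Indeed, the functor from $\mathcal S$ to the idempotent completion of $\mathcal D(G)/\mathcal P(G)$ kills $\mathcal U$.

Choose a character $\chi$ with kernel $H$. The circle $S(\chi)$ has two cells, both of type $G/H$. So $1-\chi$ is invertible on $\mathcal S$, by (4.1). The homotopy category of $\mathcal S$ is therefore linear over
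$$(R(G)\otimes\mathbb Z_q)[(1-\chi)^{-1}]\cong\mathbb Q_q(\zeta_{p^n}).$$
This field has characteristic zero and contains all $p^n$-th roots of unity. Hence $g$ is diagonalizable on every object, and
$$\mathcal S=\prod_{\omega^{p^n}=1}\mathcal S_\omega ,$$
where $g$ acts on $\mathcal S_\omega$ by the scalar $\omega$. Since $g$ acts monoidally, we have $\mathcal U\subset\mathcal S_1$ and $\mathcal S_\omega\otimes\mathcal S_{\omega'}\subset\mathcal S_{\omega\omega'}$.

*Step 3: the imprimitive eigenvalues.*

Suppose $\omega^{p^{n-1}}=1$, and let $X\in\mathcal S_\omega$. Write $X$ as a retract of the image of some $M\in\mathcal D(G)$. The map $z-1$ vanishes on $X$, so $X$ is a retract of $M/(z-1)$. By Step 1, $X\in\mathcal U$. Thus $\mathcal S_1=\mathcal U$, and $\mathcal S_\omega=0$ for all the other imprimitive $\omega$.

*Step 4: the primitive eigenvalues.*

Let $\omega$ be primitive, and let $X\in\mathcal S_\omega$. If $n\ge2$, then $\omega^p$ is imprimitive and different from $1$. So $X^{\otimes p}=0$ by Step 3. Since $X$ is dualizable, $X^{\otimes j}$ is a retract of $X^{\otimes(j+1)}\otimes X^\vee$ for every $j\geq1$. Hence $X=0$.

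If $n=1$, then $\mathcal I$ consists of the compact objects of $\mathrm{Fun}(BG,\mathrm{Mod}(KU_q))$. Every $M$ is the filtered colimit of the objects $I\in\mathcal I$ over it, and $I^{tG}=0$. Consequently
$$\mathrm{map}_{\mathcal S}(\mathbf 1,M)=\operatorname*{colim}_{I\to M}\,(M/I)^{hG}\simeq M^{tG}.$$
The object $X\oplus\Sigma X$ is the cofibre of an idempotent endomorphism of an object of $\mathcal D(G)/\mathcal I$. So it is the image of some $M\in\mathcal D(G)$. As $\omega\ne1$, we have $M^{tG}=0$. Lemma 4.4 gives $\mathrm{map}_{\mathcal S}(M,M)=(M^\vee\otimes M)^{tG}=0$, and again $X=0$.

Thus $\mathcal S=\mathcal S_1=\mathcal U$. ∎

We now turn to Treumann's conjecture. Put $KU_{G,q}=KU_G\otimes_{KU}KU_q$. Call an element of $G$ *$p$-regular* if its order is prime to $p$.

**Theorem 4.6.** *Suppose $\mathbb Z_q$ contains the $m$-th roots of unity, where $m$ is the prime-to-$p$ part of $|G|$. Then there is a symmetric monoidal equivalence*
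$$\mathrm{Mod}(KU_{G,q})^\omega\simeq\prod_{[c]}\mathrm{Fun}\big(B(Z_G(c)/\langle c\rangle),\mathrm{Perf}(KU_q)\big).$$
*Here $\omega$ denotes compact objects, and $[c]$ runs over the $p$-regular conjugacy classes.*

*Proof.* Identify the $m$-th roots of unity in $\mathbb C$ with those in $\mathbb Z_q$. For $p$-regular $c$, put $C=\langle c\rangle$. Let $e_c\in R(C)\otimes\mathbb Z_q$ be the idempotent that splits off evaluation at $c$.

The ring $\pi_*\Phi^CKU_{G,q}$ is obtained from $R(C)\otimes\mathbb Z_q[\beta^{\pm1}]$ by inverting $1-\theta$ for all characters $\theta\ne1$ of $C$. Each $1-\theta(c)$ is a unit of $\mathbb Z_q$. So the unit map $KU_q\to e_c\Phi^CKU_{G,q}$ is an equivalence.

Let $\Lambda G$ be the groupoid of $p$-regular elements, in which a morphism $c\to c'$ is a coset $g\langle c\rangle$ with $gcg^{-1}=c'$. The functors $e_c\Phi^C$ assemble to a symmetric monoidal functor
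$$\Psi_G\colon\mathrm{Mod}(KU_{G,q})^\omega\to\mathrm{Fun}(\Lambda G,\mathrm{Perf}(KU_q)),$$
whose target is the product in the statement. It commutes with restriction to subgroups, and sends $KU_{G,q}\otimes G/H_+$ to $c\mapsto KU_q[(G/H)^c]$. This object is induced from the unit along $\Lambda H\to\Lambda G$, since that map is the covering with fibres $(G/H)^c$.

We show that $\Psi_G$ is fully faithful. By duality and Lemma 4.3, it suffices to consider maps from $KU_{G,q}\otimes G/H_+$ to the unit, with $H$ cyclic. By the induction–restriction adjunctions, these are the endomorphisms of the unit for $H$. So we may assume that $G=P\times G'$ is cyclic, with $P$ its Sylow $p$-subgroup.

On endomorphisms of the unit, $\Psi_G$ induces
$$R(P)\otimes R(G')\otimes\mathbb Z_q[\beta^{\pm1}]\to\prod_{c\in G'}KU_q^*(B(P\times G'/C))=\prod_{c\in G'}KU_q^*(BP).$$
By naturality under inflation, each component restricts on $R(P)\otimes\mathbb Z_q[\beta^{\pm1}]$ to the isomorphism of Lemma 4.2. A character $\theta$ of $G'$ goes to an $m$-th root of unity in the local ring $KU_q^0(BP)=\mathbb Z_q[\hat P]$, with augmentation $\theta(c)$. This root of unity must equal $\theta(c)$. Fourier inversion on $G'$ now shows that the map is bijective.

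It follows that the image of $\Psi_G$ is thick. For $C\subset L\subset Z_G(c)$, the set $(G/L)^c$ contains $Z_G(c)/L$ as an orbit. So the image contains every permutation module in every factor, and Theorem 4.5 finishes the proof. ∎

**Remark 4.7.** The conjecture in [Tre, §1.6] has $Z_G(c)$ in place of $Z_G(c)/\langle c\rangle$. For $p$-groups the two statements agree. In general the quotient is necessary: for $G=C_2$ and odd $p$, the theorem gives three copies of $\mathrm{Perf}(KU_q)$, whereas the original formula gives four.

## 5 The Comparison of the Two Dualities

We can now prove Theorem 1.3.

**Theorem 5.1.** *Let $G$ be a second countable locally compact abelian group. Then $\mathcal F_G$ is an equivalence with inverse $\mathcal F_{\hat G}$. There is a natural equivalence*
$$K_{\hat G}(A\rtimes G)\simeq\mathcal F_G(K_G(A))$$
*for all $A$ in $\mathcal K^G$, and hence for all $A$ in $KK^G$.*

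*Proof.* Suppose first that $G$ is vector-free. The functor $b$ is symmetric monoidal, commutes with $\pi^*$, $s_*$ and $t_!$, and sends $\mathbf M_G$ to $\mathbf B_G$. By Corollary 3.5,
$$b_{\hat G}\,\mathcal F_G(X)\simeq t_!s_*(\pi^*b_GX\otimes\mathbf B_G)\simeq T_G\,b_G(X), \tag{5.1}$$
naturally in $X$. The same holds with $G$ and $\hat G$ exchanged. Since $b$ is fully faithful and $T_G$, $T_{\hat G}$ are mutually inverse, $\mathcal F_G$ and $\mathcal F_{\hat G}$ are mutually inverse.

Now pass to right adjoints in $b_G\mathcal F_{\hat G}\simeq T_{\hat G}b_{\hat G}$. This gives $\mathcal F_GK_G\simeq K_{\hat G}T_G$ on all of $\mathcal K^G$.

In general, write $G=\mathbb R^n\times G_0$. By Lemma 2.5, $A$ is naturally the inflation of its restriction $A_0$ to $G_0$. For an inflated algebra, the restriction of $A\rtimes G$ to $\hat G_0$ is $C_0(\mathbb R^n)\otimes(A_0\rtimes G_0)$. Hence
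$$K_{\hat G}(A\rtimes G)\simeq\Sigma^{-n}K_{\hat G_0}(A_0\rtimes G_0)\simeq\Sigma^{-n}\mathcal F_{G_0}K_{G_0}(A_0)=\mathcal F_GK_G(A).$$
Finally, $\mathcal F_{\hat G}\mathcal F_G\simeq\Sigma^{-2n}\simeq\mathrm{id}$ by Bott periodicity, and symmetrically for the other composite. ∎

By (3.2) and (5.1), we have $\mathcal F_G(X)^{U^\perp}\simeq X^U$ for every compact open subgroup $U$. For finite $G$, the transform thus exchanges the underlying spectrum with the genuine fixed points.

Let $G$ be a finite abelian $p$-group. The underlying $G$-object of $K_G(A)$ is $K(A)$ with its induced action, so $r_G\simeq\rho_GK_G$. Let $\mathcal T^G\subset\mathcal B^G$ be the thick subcategory generated by the $p$-completions of the algebras $C(G/H)$. These completions are formed in $\mathcal B^G$.

**Corollary 5.2.** *Let $G$ be a finite abelian $p$-group. Then (1.1) holds naturally for every $A\in KK^G$. It restricts to a commutative square in which all four functors are equivalences:*
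$$\begin{array}{ccc}
\mathcal T^G&\xrightarrow{\ -\rtimes G\ }&\mathcal T^{\hat G}\\
{\scriptstyle r_G}\big\downarrow\ \ &&\ \ \big\downarrow{\scriptstyle r_{\hat G}}\\
\mathrm{Fun}(BG,\mathrm{Perf}(KU_p))&\xrightarrow{\ (-\otimes_{KU_p[G]}\mathbf M)_p\ }&\mathrm{Fun}(B\hat G,\mathrm{Perf}(KU_p)).
\end{array}$$

*Proof.* We have $\rho(\mathbf M_G)=K(\mathbf B_G)_p\simeq\mathbf M$ by [Nad, Lemma 5.6]. The functor $\rho$ is symmetric monoidal and commutes with restriction. Take $U=G$ in Definition 4.1. The map from homotopy orbits to genuine fixed points is natural, hence $\hat G$-equivariant. So Lemma 4.2 gives
$$\rho_{\hat G}\mathcal F_G(X)\simeq\big((\rho_GX\otimes\mathbf M)_{hG}\big)_p=(\rho_GX\otimes_{KU_p[G]}\mathbf M)_p .$$
Together with Theorem 5.1, this proves (1.1).

By Lemma 4.2, $r_G$ is an equivalence from the $p$-complete objects of $\mathcal B^G$ to $\mathrm{Fun}(BG,\mathrm{Mod}(KU)_p)$. It sends the completion of $C(G/H)$ to $KU_p[G/H]$. By Theorem 4.5 it therefore maps $\mathcal T^G$ onto $\mathrm{Fun}(BG,\mathrm{Perf}(KU_p))$.

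The equivalence $T_G\colon\mathcal B^G\simeq\mathcal B^{\hat G}$ commutes with $p$-completion. By (3.2) it carries $\mathcal T^G$ onto $\mathcal T^{\hat G}$. The bottom functor is then an equivalence as well. ∎

Call $G$ a *locally compact $p$-group* if it has an open pro-$p$ subgroup with $p$-power torsion quotient. This class is closed under duality, and contains $\mathbb Z_p$, $\mathbb Q_p$, $\mathbb Q_p/\mathbb Z_p$ and $\mathbb F_p((t))$. For such a group, define the category of smooth representations by
$$\mathrm{Rep}_p(G)=\lim_{G/U\in\mathcal O_G^{\rm op}}\ \operatorname*{colim}_{N\subset U\text{ open}}\ \mathrm{Fun}(B(U/N),\mathrm{Mod}(KU)_p),$$
with the colimit taken in $\mathrm{Pr}^L$. For discrete $G$ this is $\mathrm{Fun}(BG,\mathrm{Mod}(KU)_p)$.

**Corollary 5.3.** *For a locally compact abelian $p$-group $G$, we have $\mathrm{Mod}(KU_G)_p\simeq\mathrm{Rep}_p(G)$. Hence $\mathcal F_G$ induces an equivalence $\mathrm{Rep}_p(G)\simeq\mathrm{Rep}_p(\hat G)$, which takes $K_G(A)_p$ naturally to $K_{\hat G}(A\rtimes G)_p$.*

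*Proof.* For profinite $U$, the functor $\operatorname{colim}_N\mathrm{Mod}(KU_{U/N})\to\mathrm{Mod}(KU_U)$ is symmetric monoidal, and it matches the compact dualizable generators given by finite orbits. It is fully faithful on them, because $R(V)=\operatorname{colim}_NR(V/N)$ for open $V\subset U$. So it is an equivalence.

The $p$-completion of presentable stable $\infty$-categories commutes with limits and colimits in $\mathrm{Pr}^L$. Now apply Lemma 4.2 and Theorem 5.1. ∎

We finish by showing that the passage to genuine modules in Theorem 5.1 cannot be avoided. Examples of the second kind below are well known; see [Bun, §1].

**Proposition 5.4.** *Let $G$ be a finite abelian group.*

1. *If $G$ is not a $p$-group, there is an $A\in KK^G_{\rm sep}$ with $K(A)_p=0$ and $K(A\rtimes G)_p\ne0$.*
2. *If $G\ne1$, there is an $A\in KK^G_{\rm sep}$ with $K(A)=0$ and $K(A\rtimes G)\neq0$.*

*So no formula like (1.1) holds on all of $KK^G$ for other finite abelian groups, or without completion.*

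*Proof.* For (1), choose a character $\chi$ of prime order $\ell\ne p$. Let $A$ be the cofibre of $\nu=1+\chi+\dots+\chi^{\ell-1}$ acting on $\mathbb C$. Then $K(A)=KU/\ell$. On the other hand, $K_0(A\rtimes G)=R(G)/\nu$ is finitely generated of positive rank.

For (2), choose $\chi\neq1$, and let $A$ be the telescope of $1-\chi$ acting on $\mathbb C$. Then $K(A)=0$, whereas $K_0(A\rtimes G)=R(G)[(1-\chi)^{-1}]\ne0$. ∎
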